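\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem*{definition*}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prb}{\operatorname{\mathbf{Pr}}}
\newcommand{\rev}{\textsf{Rev}}
\newcommand{\opt}{\textsf{Opt}}
\newcommand{\mech}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\bait}{\mathcal B}

\title{Buyer search with heterogeneous goods, private costs, and a visible cart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A seller shows a unit-demand buyer one page of offers after another, and the buyer leaves once a page fails to raise her utility by her search cost. For i.i.d.\ values and a known cost, Gravin and Tang proved that a constant fraction of the optimal revenue can be earned by using some items as bait for others. They asked whether this survives when the items differ, what happens when the cost is random, and what the seller gains from seeing the buyer's cart. We answer these three questions. Bait mechanisms are a constant approximation for arbitrary independent values and an arbitrary distribution of the private search cost. One can be found in pseudo-polynomial time, although baits are complements and the pages compete for them. With $m$ items, seeing the cart can multiply revenue by $\widetilde\Omega(\sqrt m)$, while even seeing the value of every displayed item multiplies it by at most $O(\sqrt m)$.
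\end{abstract}

\section{Introduction}
The theory of multi-item pricing usually assumes that a buyer reads the whole menu. Work on menu complexity~\cite{HN13} caps the length of the menu, but does not explain where the cap comes from. Gravin and Tang~\cite{GT18} made it a consequence of the buyer's behavior: she keeps reading only while reading pays. The seller then has two uses for an item. He can try to sell it, or he can offer it cheaply to obtain one more page of attention.

When all items have the same value distribution, it does not matter which items play which role. A real catalogue is different. An online store carries cables that everyone values about equally and collectibles that few people want. Its customers differ in patience, and it can see what they put in their carts. The store must decide which goods to give up as bait, how to combine them, and which customers to keep. These features appear among the open problems of~\cite{GT18}, and they are the subject of this paper.

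\paragraph{Model for Impatient Buyer.} There are $m$ items with independent, not necessarily identical, values. A page holds at most $k$ priced items, and no item is shown twice. The buyer has a search cost $\Delta$, drawn once from a known distribution and hidden from the seller. She turns a page if its best offer beats the best offer of the previous page by at least $\Delta$. Otherwise she stops and takes the best offer she has seen. The model of~\cite{GT18} is the case of identical distributions and deterministic $\Delta$.

\subsection{Example}
Let $\Delta=1$ and let $n$ be large. The seller owns $n$ \emph{luxuries}, each worth $n^2$ with probability $1/n$ and $0$ otherwise. Suppose that $k=2$ and that he also owns $n$ staples of sure value $n$. On page $t$ he offers a staple at price $n-t$ and a luxury at price $n^2/2$. The buyer's utility rises by one per page until she meets a luxury she likes. The revenue is $\Omega(n^2)$, whereas a single page earns $O(n)$.

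Now replace the staples by \emph{coins}, worth $0$ or $2n$ with equal probability. The mean has not changed, but every page is now worthless with probability at least $1/4$, and no mechanism earns more than $O(n)$. If pages are large enough, however, $\log_2 n$ equally priced coins together act like a staple that fails with probability $1/n$. With enough coins in stock, the revenue is again $\Omega(n^2)$. With half as many coins per page, the buyer leaves after about $\sqrt n$ pages.

Thus baits are complements, and half of a good bait page is far from half as good. An algorithm cannot afford the usual constant-factor loss on each page.

\subsection{Related Work}
The closest work is~\cite{GT18}, which gives a polynomial-time constant approximation for i.i.d.\ values and a known cost, with at most two bait prices per page. We take three ideas from it: the split into bait and expensive items, disjoint utility intervals for the baits, and a doubling argument that stops expensive items from ending the search without being sold. Its reductions to uniform prices and its page-by-page dynamic program rely on interchangeable items. Our mechanisms use item-specific prices. We know of no earlier guarantee in this model for non-identical items, private costs, or adaptive sellers.

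For a buyer who sees all the offers, unit-demand pricing with independent values has constant approximations~\cite{CHK07,CHMS10} and approximation schemes~\cite{CD11,BGPT25}. Our single-page bound is the standard threshold argument from prophet inequalities~\cite{SC84,CHMS10}.

In product framing~\cite{GLTW20}, the number of pages a customer views does not depend on what she sees. Models with forward-looking searchers go back to Weitzman~\cite{W79}; they have been used to study position auctions~\cite{AE11}, steering by a multi-product firm~\cite{NR23}, and inspection fees~\cite{CCDH26}. Yang and Dworczak~\cite{YD26} study menus on which greedy search always finds the best option. Here greedy search may stop early, and the seller plans for this.

Our algorithm uses a configuration linear program, as in the Santa Claus problem~\cite{BS06}, and rounding with alterations~\cite{BKNS12}. Adaptivity gaps were introduced in~\cite{DGV08}. Following an adaptive policy along an independent random path is an idea used in~\cite{GNS17}, and samples serve as thresholds in~\cite{AKW14}.

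\subsection{Our Results and Techniques}
We use the following version of the mechanisms of~\cite{GT18}.

\begin{definition*}[Bait Mechanisms $\bait$]
A bait mechanism either has a single page, or has disjoint increasing utility \emph{windows}, one per page, and two kinds of offers.
\begin{description}
\item[Bait items.] With probability at least $3/4$, the utility of the best bait on every page lies in the window of that page.
\item[Expensive items.] These earn the revenue. With probability at least $3/4$, none of them has utility above the window of its page.
\end{description}
\end{definition*}

Theorem~\ref{thm:structure} shows that bait mechanisms earn a constant fraction of the optimal revenue on every instance. The proof also identifies the features of a distribution that matter. As a bait, an item is described by its two probabilities of falling below and above a window. As an expensive item, it is described by its revenue curve at prices well above the revenue of a single page.

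Theorem~\ref{thm:algorithm} finds such a mechanism. The running time is polynomial in the input size and in the ratio of the single-page revenue to the smallest search cost. In particular, it is polynomial when values and costs are polynomially bounded integers. We do not obtain polynomial time for arbitrary binary inputs.

Theorem~\ref{thm:adaptive} shows that the largest possible gain from observing values is a factor $\Theta(\sqrt m)$. Up to logarithmic factors, the cart alone can give this gain.

\paragraph{Techniques.} The analysis in~\cite{GT18} truncates the optimal menu and builds windows from medians. With a private cost there is no single place to truncate, since patient buyers outlast impatient ones. We instead run the mechanism on an independent \emph{ghost} buyer and use her realized utilities as the ends of the windows. These are automatically increasing, and their increments say which costs survive. The expected total probability of missing a window is constant, because the ghost stops only once. A variant of this argument handles adaptive sellers.

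The main algorithmic step is an all-or-nothing rounding (Claim~\ref{cl:round}). It gives a constant fraction of the pages their \emph{full} bait strength without exceeding the page size. A page has priority on the items that it uses more than half of the time in the fractional solution. It recovers its losses on the other items by pooling several sampled configurations.

\section{Preliminaries}
The values $v_1,\dots,v_m\ge0$ and the cost $\Delta>0$ are independent and have explicitly given finite supports. Write $G_i(x)=\Prb[v_i\ge x]$ and $D(g)=\Prb[\Delta\le g]$, with $D(\infty)=1$. We assume that $k\le m$ and that the values are not all identically zero.

An \emph{offer} is a pair $(i,p_i)$ with $p_i\ge0$. For a set $B$ of offers let $u(B)=\max_{i\in B}(v_i-p_i)$, with $u(\emptyset)=-\infty$. A mechanism $\mech$ is a sequence of pages $M(1),M(2),\dots$, each with at most $k$ offers, in which no item occurs twice. Put $u(t)=u(M(t))$ and $u(0)=0$. The buyer moves from page $t$ to page $t+1$ if and only if $u(t)\ge u(t-1)+\Delta$. When she stops, she buys the best offer seen if its utility is nonnegative. As in~\cite{GT18}, ties go to the higher price; remaining ties go to the lower index. The expected payment is $\rev(\mech)$, and $\opt=\sup_\mech\rev(\mech)$.

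An \emph{adaptive} mechanism may choose $M(t)$ as a function of the values of all items on earlier pages. Mechanisms are not adaptive unless we say so. Randomized mechanisms are mixtures of deterministic ones and earn no more.

\paragraph{Single Page.} Let $s_i(c)=\max_{x\ge0}(x-c)G_i(x)\ge 0$, and let $\Phi(c)$ be the sum of the $k$ largest $s_i(c)$. The function $\Phi$ is continuous and nonincreasing, so $\Phi(\sigma)=\sigma$ for a unique $\sigma>0$. This number can be computed by linear programming.

\begin{claim}\label{cl:page}
(a) One can compute a single page with revenue at least $\sigma$.
(b) For any set of at most $k$ items and any $x_i\ge3\sigma$, we have $\sum_iG_i(x_i)\le1/2$ and $\sum_ix_iG_i(x_i)\le3\sigma/2$.
(c) If $|B|\le k$ and $\Prb[u(B)\ge L]>1/2$, then $L<3\sigma$.
\end{claim}
\begin{proof}
Among the $k$ items that define $\Phi(\sigma)$, offer those with $s_i(\sigma)>0$ at their maximizers $x_i>\sigma$. Let $q$ be the probability that $v_i<x_i$ for all of them. Item $i$ is the only acceptable one with probability at least $qG_i(x_i)$. So the revenue is at least $(1-q)\sigma+q\Phi(\sigma)=\sigma$. Part (b) follows from $\sum_i(x_i-\sigma)G_i(x_i)\le\sigma$. Part (c) follows from (b), as prices are nonnegative.
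\end{proof}

\paragraph{Plans.} Fix a revenue target $\tau\ge40\sigma$. The \emph{profit} of showing item $i$ to a fraction $w\in[0,1]$ of the buyers is
\[
\varphi_i(w)=\max_{x\ge0}\,(wx-\tau)G_i(x).
\]
Here $\tau$ is a charge for the risk of ending the search. The profit is nondecreasing in $w$ and lies in $[0,s_i(\sigma)]$. Hence any $k$ items have total profit at most $\sigma$.

\begin{definition}[Plan]
A \emph{plan} is a sequence of pages. Page $t$ has a set $B_t$ of bait offers, a set $E_t$ of unpriced expensive items, a window $[L_t,U_t]$, and a gap $g_t>0$. With $U_0=0$, we require
\[
|B_t|+|E_t|\le k,\qquad L_t\ge U_{t-1}+g_t,\qquad g_1\ge g_2\ge\cdots.
\]
An item occurs at most once as a bait and at most once as an expensive item; it may occur in both roles. The \emph{error} and \emph{profit} of page $t$ are
\[
\eps_t=\Prb\big[u(B_t)\notin[L_t,U_t]\big],\qquad \pi_t=\sum_{i\in E_t}\varphi_i(D(g_t)).
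\]
The \emph{value} of the plan is $\sum_t\pi_t$. For $\beta\ge1$, the plan is \emph{$\beta$-safe} if $\pi_t>0$ and $\eps_t\le\pi_t/(\beta\tau)$ for all $t$.
\end{definition}

Deleting pages from a $\beta$-safe plan leaves a $\beta$-safe plan. In such a plan $\eps_t\le1/40$, so $L_t<3\sigma$ by Claim~\ref{cl:page}(c).

\section{Bait Mechanisms}
\begin{theorem}\label{thm:structure}
For all independent value distributions and every distribution of the search cost, $\opt\le10^4\cdot\sup_{\mech\in\bait}\rev(\mech)$.
\end{theorem}

We turn an arbitrary mechanism into a safe plan, and then turn a safe plan into a bait mechanism. The first step starts with a revenue bound, which we prove for adaptive mechanisms so that we can reuse it in Section~\ref{sec:adaptive}.

Draw a value profile and generate all pages from it, whether or not the buyer would still be there. Let $\F_t$ be the history of the first $t$ pages and their values; it determines $M(t+1)$. Let $t^*$ be the first $t$ with $u(t)\le u(t-1)$. It exists because some page is empty. For $t<t^*$ put
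\[
d_t=\min_{1\le s\le t}\big(u(s)-u(s-1)\big)>0,\qquad d_0=\infty.
\]
The buyer sees page $t$ exactly when $t\le t^*$ and $\Delta\le d_{t-1}$. The event $t\le t^*$ is determined by $\F_{t-1}$. Among the indices $t\le t^*$, only $t^*$ has $u(t)\le u(t-1)$, and only the last two can have $u(t+1)\le u(t)$. Therefore
\begin{equation}\label{eq:once}
\E\sum_{t\le t^*}\Prb[u(t)\le u(t-1)\mid\F_{t-1}]=1,\qquad
\E\sum_{t\le t^*}\Prb[u(t+1)\le u(t)\mid\F_{t-1}]\le2.
\end{equation}

Split $M(t)$ into the offers $B_t$ priced below $3\sigma$ and the remaining offers $E_t$. By Claim~\ref{cl:page}(b), $u(E_t)<0$ with conditional probability at least $1/2$, independently of $u(B_t)$. So for every $L\ge0$,
\begin{equation}\label{eq:remove}
\Prb[u(B_t)<L\mid\F_{t-1}]\le2\Prb[u(t)<L\mid\F_{t-1}].
\end{equation}
Put $\pi_t=\sum_{i\in E_t}\varphi_i(D(d_{t-1}))\le\sigma$.

\begin{claim}\label{cl:revenue}
Every adaptive mechanism satisfies $\rev(\mech)\le6\sigma+2\tau+\E\sum_{t\le t^*}\pi_t$.
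\end{claim}
\begin{proof}
Purchases from the sets $B_t$ contribute at most $3\sigma$. Utilities increase strictly before the last page seen. So a buyer who buys from $E_t$ stops at page $t$ or page $t+1$.

Consider stopping at page $t$. Condition on $\F_{t-1}$ and $\Delta$, and suppose that page $t$ is seen. Buying $i\in E_t$ in this way requires two independent events: $v_i\ge p_i$ and $u(B_t)<u(t-1)+\Delta$. By Claim~\ref{cl:page}(b) and~\eqref{eq:remove}, these purchases contribute at most $3\sigma$ times the conditional probability of stopping at page $t$. Over all $t$ they contribute at most $3\sigma$.

Consider stopping at page $t+1$. Condition on $\F_{t-1}$ with $t\le t^*$, and let $w=D(d_{t-1})$. Let $y_i\le G_i(p_i)$ be the conditional probability that $i$ is the favorite offer on page $t$, that $v_i\ge p_i$, and that $u(t+1)\le u(t)$. These events are disjoint and independent of $\Delta$. So the contribution is at most
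\[
\sum_{i\in E_t}wp_iy_i\le\sum_{i\in E_t}\big((wp_i-\tau)^+G_i(p_i)+\tau y_i\big)
\le\pi_t+\tau\Prb[u(t+1)\le u(t)\mid\F_{t-1}].
\]
Sum over $t$ and apply~\eqref{eq:once}.
\end{proof}

\begin{lemma}\label{lem:ghost}
For every non-adaptive $\mech$ and every $\beta\ge1$, there is a $\beta$-safe plan of value at least $\big(\rev(\mech)-(4\beta+3)\tau\big)/3$.
\end{lemma}
\begin{proof}
Regard the profile drawn above as that of a ghost buyer. For $2\le t\le t^*-2$, give the page $(B_t,E_t)$ the window $[u(t-1),u(t+1)]$ and the gap $d_{t-1}$. The gaps are nonincreasing, and $u(t-1)\ge u(t-2)+d_{t-1}$. So the pages in each residue class modulo $3$ form a plan.

Errors refer to a fresh buyer, whose utilities we denote by $u'$. By~\eqref{eq:remove}, the error of page $t$ is at most
\[
\bar\eps_t=2\Prb{}'[u'(t)<u(t-1)]+\Prb{}'[u'(t)>u(t+1)],
\]
where the probabilities are over the fresh buyer only. The first probability equals $\Prb[u(t)<u(t-1)\mid\F_{t-1}]$. Since the pages are fixed, the second has conditional expectation $\Prb[u(t)>u(t+1)\mid\F_{t-1}]$ given $\F_{t-1}$. Thus~\eqref{eq:once} gives $\E\sum_{t\le t^*}\bar\eps_t\le4$.

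The three omitted pages have total profit at most $3\sigma$. By Claim~\ref{cl:revenue},
\[
\E\sum_{t=2}^{t^*-2}(\pi_t-\beta\tau\eps_t)\ge\rev(\mech)-9\sigma-2\tau-4\beta\tau\ge\rev(\mech)-(4\beta+3)\tau.
\]
Choose a ghost profile and a residue class that attain a third of this bound. Delete the pages with $\pi_t-\beta\tau\eps_t\le0$.
\end{proof}

In the other direction, the obstacle is an expensive item whose utility is high enough to end the search but too low to beat the next bait.

\begin{lemma}\label{lem:sell}
Given a $1$-safe plan of value $V$, a randomized polynomial-time procedure outputs a bait mechanism with expected revenue at least $\min\{V,\tau/4\}/256-\sigma/10$.
\end{lemma}
\begin{proof}
Keep the longest prefix of value at most $\tau/4$, and delete its last page. The remaining plan has total error at most $1/4$, all its windows lie below $3\sigma$, and its value $V_0\le\tau/4$ is at least $\min\{V,\tau/4\}-2\sigma$.

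\emph{Separating the two roles.} Number the slots of the expensive items consecutively, page by page. Slots whose numbers differ by $k$ lie on different pages. Discard the items in the first $k$ slots, losing at most $\sigma$. With probability $1/2$, move every remaining expensive item $k$ slots earlier; this does not lower its profit. Then keep each page independently with probability $1/2$, and discard any expensive item that is a bait on a kept page.

An item is a bait on at most one page. With probability at least $1/2$ its slot is on a different page, and it then survives with probability at least $1/4$. So the total original profit $V_1\le\tau/4$ of the surviving expensive items satisfies $\E V_1\ge(V_0-\sigma)/8$.

\emph{Choosing prices.} Renumber the kept pages $1,\dots,n$. Put $U_{n+1}=3\sigma$ and $z_t=U_{t+1}-U_t>0$, so that $\sum_tz_t\le3\sigma$. Discard items of zero profit. For $i\in E_t$ write $w_i=D(g_t)$ and $\varphi_i=\varphi_i(w_i)$, and let $x_i$ attain $\varphi_i$. Then $w_ix_i>\tau$. Let $J=\lfloor\tau/(2z_t)\rfloor$. Call $i$ \emph{smooth} if, for some $j\in\{0,\dots,J-1\}$,
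\[
G_i(x_i-(j+1)z_t)\le2G_i(x_i-jz_t).
\]
The least such $j$, if any, is at most $\log_2(1/G_i(x_i))$, so it can be found efficiently.

If $i$ is not smooth, then $G_i(x_i/2)\ge2^JG_i(x_i)\ge\frac{\tau}{2z_t}G_i(x_i)$. Hence
\[
\varphi_i\le x_iG_i(x_i)\le\frac{4z_t}{\tau}\cdot\frac{x_i}{2}\,G_i(x_i/2).
\]
By Claim~\ref{cl:page}(b), all non-smooth items together have profit at most $\sum_t6\sigma z_t/\tau\le\sigma/2$. Discard them.

For a smooth item put $y_i=x_i-jz_t\ge x_i/2$ and $q_i=G_i(y_i)$, and set the price $p_i=y_i-U_{t+1}\ge x_i/4$. Its utility reaches $U_{t+1}$ with probability $q_i$, and reaches $U_t$ with probability at most $2q_i$. Moreover,
\[
w_ip_iq_i\ge\tfrac14\max\{\varphi_i,\tau q_i\},\qquad q_i\le\frac{\sigma}{y_i-\sigma}\le\frac1{16}.
\]
If $\sum q_i\le1/8$, display all smooth items. Otherwise display a subset with $\sum q_i\in[1/16,1/8]$. Together with the baits, this is a bait mechanism, and its expensive items satisfy
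\[
\sum_iw_ip_iq_i\ge\min\Big\{\frac{V_1-\sigma/2}{4},\frac\tau{64}\Big\}\ge\frac{V_1}{16}-\frac\sigma8 .
\]

\emph{Revenue.} For a displayed $i\in E_t$, consider the event that
\begin{itemize}
\item $\Delta\le g_t$ and $v_i\ge y_i$;
\item on every page, the best bait is in its window;
\item every other expensive item has utility strictly below the top of its page's window.
\end{itemize}
These events are disjoint for different $i$, and each has probability at least $(3/4)^2w_iq_i\ge w_iq_i/2$. On this event the buyer reaches page $t$, because all earlier gaps are at least $g_t$. Item $i$ has utility at least $U_{t+1}$, and no other offer on the first $t+1$ pages exceeds $U_{t+1}$. So she stops by page $t+1$ and pays at least $p_i$. The revenue is therefore at least $V_1/32-\sigma/16$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $R$ be the supremum in the theorem; $R\ge\sigma$ by Claim~\ref{cl:page}(a). Take any $\mech$ and put $\tau=\rev(\mech)/8$. If $\tau<40\sigma$, then $\rev(\mech)<320R$. Otherwise Lemma~\ref{lem:ghost} gives a $1$-safe plan of value at least $\tau/3$, and Lemma~\ref{lem:sell} gives $R\ge\tau/1024-\sigma/10$. Thus $\rev(\mech)\le8\cdot1024\cdot1.1R<10^4R$.
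\end{proof}

\section{Computations}
Let $\Delta_{\min}$ be the smallest possible search cost, and put $H=\max\{2,\sigma/\Delta_{\min}\}$. Note that $\sigma$ is at most the largest possible value, and can be much smaller.

\begin{theorem}\label{thm:algorithm}
A randomized algorithm, running in time polynomial in the input size and $H$, outputs a bait mechanism with expected revenue $\Omega(\opt)$.
\end{theorem}

Fix an integer $r$ with $\Prb[1+\mathrm{Bin}(r-1,2/3)>3r/4]\le1/8000$. Put $\delta=1/(16000r)$ and $\beta=8(3r+4)$. These are absolute constants. The theorem will follow from the next lemma.

\begin{lemma}\label{lem:find}
Given $\tau\ge40\sigma$, a randomized procedure outputs a $1$-safe plan in time polynomial in the input size and $H$. If a $\beta$-safe plan of value at least $5000\tau$ exists, the output has expected value at least $\delta\tau/8$.
\end{lemma}

\paragraph{Configurations.} A \emph{type} $\theta=(L,U,g,\pi)$ specifies a window, a gap, and a target profit $\pi\in(0,\sigma]$. Put $\eps=2\pi/(\beta\tau)\le1/2$ and $b^*=\lfloor k\log_2(1/\eps)\rfloor-k$. Define integer scores
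\begin{align*}
a(i,p)&=\big\lfloor k\Prb[v_i-p>U]/\eps\big\rfloor,\\
b(i,p)&=\min\big\{b^*,\ \big\lfloor-k\log_2\Prb[v_i-p<L]\big\rfloor\big\},\\
c(i)&=\min\big\{k,\ \big\lfloor2k\varphi_i(D(g))/\pi\big\rfloor\big\}.
\end{align*}
A \emph{configuration} of type $\theta$ is a pair $(B,E)$, where $B$ is a set of offers on distinct items and $E$ is a set of items, such that
\[
|B|+|E|\le k,\qquad\sum_Ba\le2k,\qquad\sum_Bb\ge b^*,\qquad\sum_Ec\ge k.
\]
The price of a bait $i$ must be $0$, or $x-U$ for some $x\ge U$ in the support of $v_i$.

\begin{claim}\label{cl:config}
(a) Consider a page of a $\beta$-safe plan whose window lies in $[L,U]$, whose gap is at most $g$, and whose profit lies in $[\pi,2\pi)$. Lowering its bait prices to allowed ones gives a configuration of type $\theta$.
(b) Every configuration has $\sum_E\varphi_i(D(g))\ge\pi/2$ and $\Prb[u(B)>U]\le3\eps$.
(c) Any set $B$ of offers on distinct items with $\sum_Bb\ge b^*$ has $\Prb[u(B)<L]\le4\eps$.
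\end{claim}
\begin{proof}
In (a), the page has error at most $\eps$. Lowering each price to the nearest allowed one preserves $\Prb[v_i-p>U]$ and does not increase $\Prb[v_i-p<L]$. By independence, the former probabilities sum to at most $-\ln(1-\eps)\le2\eps$, and the latter have product at most $\eps$. Taking integer parts changes each sum of scores by at most $k$, which gives (a) and (b). For (c), the probability is at most $2^{-b^*/k}\le4\eps$.
\end{proof}

A \emph{fractional solution} puts nonnegative weights on configurations. Each item must have total weight at most $1$ as a bait and at most $1$ as an expensive item. Let $y_\theta$ be the total weight of type $\theta$. An item is \emph{popular} for $\theta$ if its weight as a bait within $\theta$ exceeds $y_\theta/2$. The solution is \emph{admissible} if $y_\theta=1$ for every type that has a popular item.

A configuration can be built item by item while keeping four integer counters: its size and its three score sums, the last two capped at $b^*$ and $k$. All our types will have $1/\eps$ polynomially bounded. Their configurations are therefore the source--sink paths of an acyclic graph of polynomial size. The programs below become polynomial-size linear programs in the flows on these graphs, and path decomposition recovers the weights.

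\paragraph{Rounding.} Split each type $\theta$ into $\lceil y_\theta\rceil$ \emph{copies}, and \emph{activate} each copy independently with probability $\delta y_\theta/\lceil y_\theta\rceil$.

\begin{claim}\label{cl:round}
Given an admissible solution, one can assign pages to some of the active copies in polynomial time so that the following hold. No item is used twice in the same role. A page assigned to a copy of $(L,U,g,\pi)$ has window $[L,U]$, gap $g$, profit at least $\pi/4$, and error at most $\pi/(4\tau)$. Conditioned on being active, each copy gets a page with probability at least $3/4$.
\end{claim}
\begin{proof}
Normalize the weights of each type to a distribution over configurations. Let $K$ be the least integer with $\Prb[|B|\le K]\ge3/4$, so that $\Prb[|B|\ge K]>1/4$. Each active copy independently draws $r$ bait sets $B^1,\dots,B^r$ conditioned on $|B|\le K$. It also draws one expensive set $E$ conditioned on $|B|\ge K$. Thus $|E|\le k-K$.

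Fix an active copy. Remove from $E$ the items that lie in the expensive set of another active copy. Each item is removed with probability at most $4\delta$. By Markov's inequality and Claim~\ref{cl:config}(b), profit at least $\pi/4$ remains with probability at least $1-8\delta$.

Call an item \emph{blocked} for our copy if it is not popular for its type and another active copy drew it as a bait. Each item is blocked with probability at most $\frac43\delta r\le2\delta r$, independently of our own draws. By admissibility, an item is popular for at most one copy. So if every copy uses only unblocked items from its own draws, the bait sets are disjoint. We show that, with probability at least $9/10$, our unblocked offers include at most $K$ offers on distinct items with total $b$-score at least $b^*$.

Let $P^s$ be the set of offers in $B^s$ whose items are not popular. Such an item lies in a given draw with probability at most $\frac12/\frac34=\frac23$. Call it \emph{bad} if it is blocked or lies in more than $3r/4$ of our draws. Conditioned on $B^s$, each item of $P^s$ is bad with probability at most $2\delta r+1/8000=1/4000$.

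Let $\mu$ be the mean $b$-score in $P^s$, and define the \emph{excess} of an offer as $(b-\mu)^+$. Call $s$ \emph{good} if bad items account for at most $1/20$ of the size of $P^s$ and at most $1/20$ of its total excess. An empty $P^s$ counts as good. By Markov's inequality, $s$ is good with probability at least $99/100$. Hence, with probability at least $9/10$, at least $9r/10$ indices are good. Assume that this happens.

For a good $s$, assign coefficients to the offers of $P^s$: give $0$ to the bad offers, $1$ to the other offers with $b>\mu$, and $19/20$ to the rest. In $P^s$, the total excess equals the total deficit $\sum(\mu-b)^+$. We have retained at least $19/20$ of the excess and at most $19/20$ of the deficit. So the weighted mean score is at least $\mu$. The coefficients sum to at least $(19/20)^2|P^s|$. Rescale them to sum to $|P^s|$, and give coefficient $1$ to each popular offer in $B^s$. The resulting vector has total $|B^s|\le K$ and weighted score at least $b^*$.

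Average these vectors over the good indices, and add together the coefficients of offers on the same item. A popular item gets at most $1$. A bad item gets $0$. Any other item gets at most
\[
\Big(\frac{20}{19}\Big)^2\cdot\frac{3r/4}{9r/10}<1.
\]
Give each item its best-scoring drawn offer. We now have a vector in $[0,1]^m$, supported on unblocked items, with total at most $K$ and weighted score at least $b^*$. So the $K$ best-scoring unblocked items, or all of them if there are fewer, have total score at least $b^*$.

Use these offers as baits. By Claim~\ref{cl:config}, the error is at most $3r\eps+4\eps=\pi/(4\tau)$. The copy gets its page if both the profit test and the score test succeed, which has probability at least $9/10-8\delta\ge3/4$.
\end{proof}

It remains to find an admissible solution whose pages can be arranged into a plan. Where pages are few, we can guess their types. Where they are many, we can forbid popular items.

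\begin{proof}[Proof of Lemma~\ref{lem:find}]
Scale so that $\Delta_{\min}=1$. Every page with positive profit then has gap at least $1$. Let $N$ be the least positive integer with $2^N\ge3\sigma$, so that $2^N=O(H)$.

Take the promised plan, which has at most $m$ pages. Delete its first three pages, its last page, and the pages with profit below $\tau/m$. The remaining value is at least $4998\tau$. Every remaining page has $U_t<2^N$. It also has $L_t\ge4g_t$, since the gaps are nonincreasing. The \emph{level} of a page is $j=\lfloor\log_2L_t\rfloor$. Let $P$ be the sum, over the levels, of the largest profit at each level. The procedure tries all the guesses in both cases below and returns the best plan it finds.

\emph{Case 1: $P\ge16\tau$.} List the most profitable page of each nonempty level. Keep every third page of the list, choosing the best of the three offsets, and truncate to a prefix with total profit in $[4\tau,5\tau]$. Round each $L_t$ down, and each $U_t$ and $g_t$ up, to powers of two.

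If a kept page has level $j$, its rounded gap is at most $2^{j-1}$. Two pages of the list separate it from the previous kept page, and the first of these has level at most $j-2$. So the rounded window of the previous kept page ends at or below $2^{j-1}$. The rounded windows and gaps thus meet the requirements of a plan.

Round each profit down to a multiple of $\tau/N$ to get a target $\pi$, and drop the pages with target zero. There are at most $N$ pages, so the targets sum to at least $3\tau$. Each original profit lies in $[\pi,2\pi)$.

The resulting list of types is described by three monotone sequences of at most $N$ exponents in $\{0,\dots,N\}$, and by at most $N$ positive integers with sum at most $5N$. There are $2^{O(N)}$ such lists. For each list whose windows and gaps meet the requirements of a plan, look for a fractional solution with $y_\theta=1$ for all its types. Any such solution is admissible. For the correct list one exists, by Claim~\ref{cl:config}(a). Claim~\ref{cl:round} then gives a $1$-safe plan of expected value at least $\delta\cdot\frac34\cdot\frac{3\tau}4\ge\delta\tau/8$.

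\emph{Case 2: $P<16\tau$.} Set aside the last page of each level. Group the other pages by level and by the power of two $\pi$ with $\pi\le\pi_t<2\pi$. Call a group \emph{large} if it has at least $64$ pages. At one level, the last page and the groups that are not large have total profit at most $1+63\cdot2\cdot2=253$ times the largest profit there. So the large groups have total profit at least $4998\tau-253P\ge4\tau$.

At level $j$, the intervals $[L_t-g_t,U_t]$ of the grouped pages lie in $[0,2^{j+1}]$ and have disjoint interiors. Consider a large group with $n$ pages whose intervals have total length $\Lambda$. Let $\lambda$ be the least power of two that is at least $2\Lambda/n$. Then $\lambda<4\Lambda/n\le2^{j-3}$. Keep the pages whose intervals have length at most $\lambda$; there are at least $n/2$ of them. Let $g\le\lambda$ be their largest gap, rounded up to a power of two.

Raising the bait prices of a kept page by $L_t-2^j$ moves its window into $[2^j,2^j+\lambda]$. By Claim~\ref{cl:config}(a), the page gives a configuration of type $(2^j,2^j+\lambda,g,\pi)$. Put weight $1$ on each of these configurations. The resulting fractional solution satisfies the linear constraints
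\begin{equation}\label{eq:dense}
\text{no item is popular},\qquad
\sum_{\theta\text{ at level }j}\lambda_\theta y_\theta\le2^{j+3}\quad\text{for all }j,\qquad
\sum_\theta\pi_\theta y_\theta\ge\tau .
\end{equation}

Let $\gamma_j$ be the largest gap of a type used at level $j$ or higher, or $1$ if there is none. The $\gamma_j$ are nonincreasing powers of two, and every gap used at level $j$ lies in $[\gamma_{j+1},\gamma_j]$. There are $2^{O(N)}$ possible sequences $(\gamma_j)$. For each of them, solve~\eqref{eq:dense} over all types $(2^j,2^j+\lambda,g,\pi)$ in which $j<N$ and $\lambda,g,\pi$ are powers of two with
\[
\gamma_{j+1}\le g\le\gamma_j,\qquad g\le\lambda\le2^{j-3},\qquad\tau/(2m)\le\pi\le\sigma.
\]
There are polynomially many such types, and for the correct sequence the program is feasible.

Apply Claim~\ref{cl:round}. Discard level $j$ if its active copies have $\sum2\lambda_\theta>2^{j-1}$. Given that a copy is active, it contributes at most $2^{j-2}$ to this sum, and the other copies contribute at most $\delta2^{j+4}$ in expectation. So it gets a page and survives with probability at least $3/4-64\delta\ge1/2$.

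Arrange the surviving pages of level $j$ inside $[2^{j-1},2^j]$ in order of nonincreasing gap. Each takes a stretch of length $g+\lambda\le2\lambda$, consisting of its gap followed by its window. This only moves windows down, which we achieve by raising bait prices without changing the errors. The constraints involving $\gamma_j$ make the gaps nonincreasing across levels as well. We obtain a $1$-safe plan of expected value at least $\delta\cdot\frac12\cdot\frac14\sum_\theta\pi_\theta y_\theta\ge\delta\tau/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
One item earns at most $s_i(\sigma)+\sigma\le2\sigma$, so $\opt\le2m\sigma$. For each $\tau\in\{40\sigma,80\sigma,160\sigma,\dots\}$ up to $2m\sigma$, run Lemma~\ref{lem:find} $\lceil16m/\delta\rceil$ times. Take the largest $\tau$ for which some run finds a plan of value at least $\delta\tau/16$, and apply Lemma~\ref{lem:sell} to that plan. With probability $1/2$ output this mechanism, if there is one. Otherwise output the single page of Claim~\ref{cl:page}(a).

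Put $C=15003+4\beta$. If $\opt\le40C\sigma$, the single page suffices. Otherwise some tried $\tau$ satisfies $\opt/(2C)\le\tau<\opt/C$. For this $\tau$, Lemma~\ref{lem:ghost} gives a $\beta$-safe plan of value at least $5000\tau$. Every plan has value at most $m\tau$, so each run reaches value $\delta\tau/16$ with probability at least $\delta/(16m)$. Hence some run does so with probability at least $1/2$. By Lemma~\ref{lem:sell}, the expected revenue is at least
\[
\frac\sigma2+\frac12\Big(\frac12\cdot\frac{\delta\tau}{4096}-\frac\sigma{10}\Big)=\Omega(\opt).\qedhere
\]
\end{proof}

\section{Observing the Cart}\label{sec:adaptive}
A \emph{cart mechanism} is an adaptive mechanism that learns, after each page, only which item is the buyer's current favorite. Recall that $\opt$ refers to non-adaptive mechanisms.

\begin{theorem}\label{thm:adaptive}
On every instance, every adaptive mechanism earns at most $O(\sqrt m)\cdot\opt$. For infinitely many $m$ there are instances with a known search cost on which
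\begin{itemize}
\item[(a)] $k=2$ and an adaptive mechanism earns $\Omega(\sqrt m)\cdot\opt$;
\item[(b)] $k=O(\log m)$ and a cart mechanism earns $\Omega(\sqrt m/\log^{3/2}m)\cdot\opt$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of the upper bound]
Let $\mech$ be adaptive. Put $\alpha=1/\sqrt m$ and $\tau=\alpha\rev(\mech)/7$. If $\tau<40\sigma$ we are done, since $\sigma\le\opt$. Otherwise run $\mech$ on a ghost buyer, using the notation of Claim~\ref{cl:revenue}. We will keep the pages on which the ghost was unusually lucky.

For each nonempty page $t$ with $2\le t\le t^*$, choose a quantile $Q_t\ge-\infty$, determined by $\F_{t-1}$, with
\[
\Prb[u(B_t)>Q_t\mid\F_{t-1}]\le\alpha\le\Prb[u(B_t)\ge Q_t\mid\F_{t-1}].
\]
\emph{Mark} the page if $u(B_t)>Q_t$. If $u(B_t)=Q_t$, use an independent coin, so that the conditional probability of marking is exactly $\alpha$. Give the page the window $[u(t-1),\max\{Q_t,u(t-1)\}]$ and the gap $d_{t-1}$.

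The window of a marked page $t<t^*$ ends at or below $u(t)$. Therefore the marked pages of either parity form a plan. The profit and error of page $t$ are determined by $\F_{t-1}$. By~\eqref{eq:remove}, its error is at most $\alpha+2\Prb[u(t)<u(t-1)\mid\F_{t-1}]$. There are at most $m$ nonempty pages, so Claim~\ref{cl:revenue} and~\eqref{eq:once} give
\[
\E\sum_{t\text{ marked}}(\pi_t-\tau\eps_t)\ge\alpha\big(\rev(\mech)-7\sigma-2\tau-\tau(2+\alpha m)\big)\ge\alpha\rev(\mech)-6\tau=\tau.
\]
Fix a good realization and parity, and delete the nonpositive terms. This leaves a $1$-safe plan of value at least $\tau/2$. Lemma~\ref{lem:sell} gives $\opt\ge\tau/1024-\sigma/10$. Hence $\tau=O(\opt)$, as required.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $a$ be a large integer, and put $W=2^a$, $n=W^2$, $Y=8n+2$, and $\Delta=1$. Take $k=2$ for (a) and $k=a+2$ for (b). There are $m=kn$ items:
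\begin{itemize}
\item $n$ \emph{luxuries}, worth $n^2$ with probability $1/n$ and $0$ otherwise;
\item $n$ \emph{backups}, worth $Y+W$ with probability $1/W$ and $Y$ otherwise;
\item $(k-2)n$ \emph{coins}, worth $Y$ or $0$ with equal probability.
\end{itemize}

\emph{The adaptive seller.} He maintains an upper bound $h$ on the buyer's current utility, starting from $0$. Each page has a luxury at price $n^2/2$, a backup at price $Y-h-1$, and $k-2$ coins at price $Y-h-2$. The backup guarantees that the buyer continues. If the luxury enters the cart, which happens exactly when its value is high, he shows an empty page and sells it. He also ends the menu after $n$ pages or when $h>Y-2$.

Otherwise he updates $h$. In (a) he sets it to the observed utility. In (b) he adds $2$ if a coin is in the cart, and $1+W$ if the backup is. The backup beats the coins only if its value is high or all the coins are worthless, which has probability at most $2/W$. In both cases $h$ grows by at most $4$ per page in expectation. By Markov's inequality, the coin and backup values allow all $n$ pages with probability at least $1/2$. Independently, some luxury has high value with probability at least $1/2$. So the revenue is at least $n^2/8$.

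\emph{The non-adaptive seller.} We show that the buyer sees $O(W)$ pages in expectation. Let $f_t$ be the value of $u(t)$ when all items on page $t$ take their lowest values. This happens with probability at least $2^{-k}\ge1/(4W)$. Each page $t$ that she sees falls into one of three classes.
\begin{enumerate}
\item $f_t<u(t-1)+1$. Given the past, she stops at such a page with probability at least $1/(4W)$. So there are at most $4W$ of these pages in expectation.
\item $f_t\ge1$ and $u(t+1)<f_t+W$. A positive $f_t$ is attained by a backup, so $u(t)\ge f_t+W$ with probability at least $1/W$. This is independent of reaching page $t$ and of $u(t+1)$. At most two pages that she sees have $u(t+1)<u(t)$. So there are at most $2W$ pages of this class in expectation.
\item Neither of the above, so that $u(t+1)\ge u(t-1)+W$. Ignore the last two pages that she sees. Since her utility increases, at most $2(Y+W)/W=O(W)$ of these pages have $u(t+1)\le Y+W$. Once her utility exceeds $Y+W$, turning a further page requires a high-valued luxury on it, which has probability at most $k/n\le1/2$. This accounts for $O(1)$ more pages in expectation.
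\end{enumerate}
Coins and backups contribute at most $Y+W=O(n)$ to the revenue. Each luxury that is seen contributes at most $n$ in expectation. Thus $\opt=O(knW)$, and the ratio of the revenues is $\Omega(\sqrt n/k)=\Omega(\sqrt m/k^{3/2})$.
\end{proof}

\section{Open problems}
First, the factor $H^{O(1)}$ in Theorem~\ref{thm:algorithm} comes from guessing a constant number of bits for each utility level. We do not know whether it can be removed. Our constants are also large, especially in the algorithm, and it is open whether heterogeneous instances admit an approximation scheme.

Second, our buyer keeps the same cost throughout her search. If she becomes more patient over time, deleting a page changes the costs that apply to all later pages. Our proofs delete pages freely, so a new idea seems necessary.

Finally, Theorem~\ref{thm:adaptive} shows that adaptive mechanisms can be far better than fixed ones, but it does not say how to find a good one. Is there an efficient constant approximation to the best cart mechanism?

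\end{document}
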